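# A short proof for centrally symmetric polytopes with many faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok, Lee and Novik constructed centrally symmetric polytopes that are 2-neighborly with about $3^{d/4}$ vertices in dimension $d$, and others in which almost all $k$-sets of vertices span faces. We give a short, self-contained proof of their theorems, for the same polytopes and with the same constants. The local neighborliness of the symmetric moment curve, on which the original proof rests, is replaced by one explicit polynomial.

## 1. Introduction and main results

A polytope $P\subset\mathbb R^d$ is *centrally symmetric* if $P=-P$. It is then called *2-neighborly* if any two distinct, non-antipodal vertices span an edge. We write $f_i(P)$ for the number of $i$-dimensional faces.

Without symmetry, cyclic polytopes show that all $k$-sets of vertices can span faces once $d\ge 2k$, however many vertices there are [Ga63]. With symmetry, a 2-neighborly polytope has at most $2^d$ vertices [LN06]. Barvinok, Lee and Novik [BLN13a] gave explicit centrally symmetric polytopes with many faces, including 2-neighborly ones with about $3^{d/4}$ vertices. The last number was raised to about $3^{d/2}$ in [BLN13c], and to $2^{d-1}+2$ by Novik [No18], using different polytopes.

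For $k$-sets, both [BLN13a] and [BLN13c] depend on the main theorem of [BLN13b]: any $k$ points in a quarter circle span a face of the convex hull of the curve $U_k$ defined below. The proof of that theorem is a long deformation argument for roots of trigonometric polynomials. (For pairs, an earlier result of Smilansky [Sm85] suffices.) Here we prove the theorems of [BLN13a] using neither result.

### (1.1) The polytopes

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$. The *symmetric moment curve* of [BN08] is
$$U_h(t)=\bigl(\cos t,\ \sin t,\ \cos 3t,\ \sin 3t,\ \ldots,\ \cos(2h-1)t,\ \sin(2h-1)t\bigr).$$
Given an odd $q\ge3$, integers $h\ge1$ and $m\ge0$, and an even $N\geq 2$, put
$$\Psi(t)=\bigl(U_h(t),\,U_h(qt),\,\ldots,\,U_h(q^mt)\bigr),\qquad A=\{2\pi i/N:\ 0\le i<N\}\subset\mathbb S,$$
$$P(q,h,m,N)=\operatorname{conv}\Psi(A).$$
The next four statements are those of [BLN13a], with the same numbering.

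**(1.2) Theorem.** *Let $N=4\cdot3^{m+1}$. Then $P(3,3,m,N)$ is a centrally symmetric 2-neighborly polytope of dimension $4m+6$, with the $N$ distinct vertices $\Psi(t)$, $t\in A$.*

**(1.3) Theorem.** *Let $k\ge1$, let $n\geq 2$ be even, and put $N=n5^m$ and $P=P(5,3k,m,N)$.*

1. *$P$ is centrally symmetric, with the $N$ distinct vertices $\Psi(t)$, $t\in A$. Its dimension is at most $6k(m+1)-2m\lfloor(3k+2)/5\rfloor$, with equality if $n>2(6k-1)$.*
2. *If $t_1,\ldots,t_k$ are independent and uniform in $A$, then $\Psi(t_1),\ldots,\Psi(t_k)$ fail to span a face of $P$ with probability at most*
$$\varepsilon=\bigl(1-5^{1-k}\bigr)^m.$$

**(1.4) Corollary.** *This polytope satisfies $f_{k-1}(P)\ge\binom Nk-\varepsilon N^k/k!$.*

**(1.5) Theorem.** *With $P$ and $\varepsilon$ as in Theorem 1.3 and $m\geq1$, place a copy of $P$ in each summand of $(\mathbb R^{6k(m+1)})^r$, and let $Q$ be the convex hull of the copies. Then $Q$ is centrally symmetric with $rN$ vertices. If $r<(k+1)!$ and $r\varepsilon<1$, then $r$ independent uniform vertices of $Q$ span a face with probability at least*
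$$\Bigl(1-\frac r{(k+1)!}\Bigr)(1-r\varepsilon).$$

The new ingredient is Lemma 2.1, which writes down a supporting hyperplane. It uses about twice the degree allowed in [BLN13b], so it does not recover the theorem of that paper, but the polytopes above have enough coordinates to accommodate it. The lifting idea in Lemma 2.2 comes from [BLN13a]. Together the two lemmas give one criterion for faces, and part 2 of Theorem 1.3 then follows from the observation that *points sharing a base-5 digit span a face*.

Section 2 proves the criterion. We deduce Theorem 1.2 in Section 3 and the other statements in Section 4. Section 5, which is independent of the rest, gives even quicker constructions for a reader who needs only the existence of such polytopes.

## 2. Preliminaries

Fix $q,h,m,N$ and let $P=P(q,h,m,N)$. Since $A+\pi=A$ and $\Psi(t+\pi)=-\Psi(t)$, the polytope $P$ is centrally symmetric.

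Call a function of $t\in\mathbb S$ *linear* if it is a linear combination of the coordinates of $\Psi(t)$. The product-to-sum formulas give the following rule.

> $(*)$ Fix $0\le l\le m$. A product of an odd number, at most $2h-1$, of factors $\cos(q^lt-c)$ or $\sin(q^lt-c)$, with arbitrary shifts $c$, is linear.

The linear function $\cos(t-t_0)$ is maximal only at $t_0$. Hence the points $\Psi(t)$, $t\in A$, are distinct vertices of $P$, and we identify each face with the corresponding subset of $A$. Recall that intersections of faces are faces, and that the points of a face at which a linear function is largest (or smallest) form a face.

**(2.1) Lemma.** *Let $a_1,\ldots,a_n\in[1/\sqrt2,\,1]$. There is an odd polynomial $p$ of degree at most $4n-1$ such that $p\le1$ on $[-1,1]$, with equality exactly at $a_1,\ldots,a_n$.*

*Proof.* Put $R(y)=\prod_{i=1}^n(y-a_i^2)^2$ and
$$p(x)=\frac2\pi\int_0^\infty\left(1-\frac{R(x^2)}{R(-s^2)}\right)\frac{x\,ds}{x^2+s^2}.$$
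The polynomial $R(-s^2)-R(x^2)$ is divisible by $x^2+s^2$, with a quotient of total degree $2n-1$ in $x^2$ and $s^2$. So the integrand is an odd polynomial in $x$ of degree at most $4n-1$, whose coefficients are continuous in $s$ and are $O(s^{-2})$. Thus $p$ is an odd polynomial of degree at most $4n-1$.

Let $0<x\le1$. Then $\frac2\pi\,\frac{x\,ds}{x^2+s^2}$ is a probability measure on $(0,\infty)$. Since $x^2\le2a_i^2$, we have $|x^2-a_i^2|\le a_i^2+s^2$, and so
$$0\le R(x^2)/R(-s^2)\le1.$$
Therefore $0\le p(x)\le1$, and $p(x)=1$ exactly when $R(x^2)=0$. By oddness, $p\le0$ on $[-1,0]$. $\square$

The formula is an instance of Hermite's classical remainder integral [Da75, Theorem 3.6.1], applied to the interpolation of $y^{-1/2}$ at the double nodes $a_i^2$. For one node $a$ it gives $p(x)=(3a^2x-x^3)/2a^3$, and the lemma is visible from $1-p(x)=(x-a)^2(x+2a)/2a^3$. Theorem 1.2 needs only this case.

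**(2.2) Lemma.** *Let $T$ be a non-empty subset of a face $F$, with $q|T|\le2h$. Suppose that for some $0\le j\le m$ the set $q^jF\subset\mathbb S$ has at most $2h$ points, no two of them antipodal. Then $T$ is a face.*

*Proof.* We may take $F$ to be the smallest face containing $T$. As $q$ is odd, no set $q^lF$ with $l\le j$ contains an antipodal pair. We claim that, for $0\le l\le j$,
$$|q^lF|\le2h\quad\Longrightarrow\quad q^lF=q^lT.$$
Indeed, suppose that $u\in q^lF\setminus q^lT$. Form the product
$$\prod_{v\in q^lF\setminus\{u\}}\sin(q^lt-v),$$
and multiply it by $\cos(q^lt-u)$ if the number of factors is even. The result is linear by $(*)$. On $F$ it equals a non-zero constant where $q^lt=u$, and vanishes elsewhere. Its zeros in $F$ thus form a smaller face containing $T$, a contradiction.

If $l\ge1$ and $q^lF=q^lT$, then $|q^{l-1}F|\le q|T|\le2h$. So the claim applies in turn to $l=j,j-1,\ldots,0$, and $F=T$. $\square$

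**(2.3) Theorem.** *Let $T\subset A$ be non-empty, with $q|T|\le2h$. Suppose that for some $0\le j\le m$ and $c\in\mathbb S$ the function $\cos(q^jt-c)$ takes at most $h/2$ values on $T$, all of them at least $1/\sqrt2$. Then $T$ is a face, and this face is a simplex.*

*Proof.* Apply Lemma 2.1 to these values. The resulting polynomial has degree at most $2h-1$, so $p\bigl(\cos(q^jt-c)\bigr)$ is linear by $(*)$. Its maximum on $A$ is $1$, attained on a face $F\supset T$. The set $q^jF$ has at most $h$ points, all within $\pi/4$ of $c$. By Lemma 2.2, $T$ is a face. The same holds for every non-empty subset of $T$, so the face is a simplex. $\square$

We count dimensions as in [BLN13a].

**(2.4) Lemma.** *Let $g$ be the number of odd $a\geq 1$ with $qa\le2h-1$. Then $\dim P\le2h(m+1)-2mg$, with equality if $N>2(2h-1)q^m$.*

*Proof.* For $j\ge1$, the frequency $q^ja$ of the block $U_h(q^jt)$ occurs in an earlier block exactly when $qa\le2h-1$. So $\Psi$ has $2h(m+1)-2mg$ distinct coordinate functions. An affine relation among them on $A$ would be a non-zero trigonometric polynomial of degree at most $(2h-1)q^m$ with $N$ roots. This forces $N\le2(2h-1)q^m$. $\square$

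## 3. Centrally symmetric 2-neighborly polytopes

### (3.1) Proof of Theorem 1.2

Here $q=h=3$ and $g=1$. As $N>10\cdot3^m$, Lemma 2.4 gives $\dim P=4m+6$.

Let $T=\{t_1,t_2\}\subset A$ be a non-antipodal pair. Write $t_1-t_2=\pi+\eta$ in $\mathbb S$, where $2\pi/N\le|\eta|<\pi$. Let $j\ge0$ be the least integer with $3^j|\eta|\ge\pi/2$. Then $j\le m+1$ and $3^j|\eta|<3\pi/2$. Since $3^j(t_1-t_2)=\pi+3^j\eta$ in $\mathbb S$, we get
$$3^jT=\{c-\theta,\ c+\theta\}\quad\text{for some } c\in\mathbb S \text{ and } 0\le\theta\le\pi/4.$$

If $j\le m$, then Theorem 2.3 applies with the single value $\cos\theta$, and $T$ is an edge.

If $j=m+1$, then $c\pm\theta$ are equal or adjacent points of $3^{m+1}A=\{0,\pi/2,\pi,3\pi/2\}$. The linear function $\cos(3^{m+1}t-c)$ is therefore maximal on the face $F=\{t\in A:\ 3^{m+1}t=c\pm\theta\}$. The set $3^mF$ has at most six points, no two antipodal, so $T$ is an edge by Lemma 2.2. $\square$

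**(3.2) Remark.** Take instead any even $N\ge12\cdot3^m$. The dimension is still $4m+6$, and the case $j\le m$ shows that $T$ is an edge whenever $|\eta|\ge\pi/(2\cdot3^m)$. So each vertex is non-adjacent to at most $N/(2\cdot3^m)+1\le3^{-m}(N-1)$ others, and
$$f_1(P)\ge(1-3^{-m})\binom N2 .$$
This recovers the edge estimate of [BLN13a]: the proportion of non-edges is at most $\delta^d$ for any $\delta>3^{-1/4}$ and all large $d=4m+6$.

## 4. Centrally symmetric polytopes with many faces

### (4.1) Proof of Theorem 1.3

Here $q=5$, $h=3k$ and $g=\lfloor(3k+2)/5\rfloor$, so part 1 follows from Section 2.

For $t=2\pi i/N\in A$, call the first $m$ base-5 digits of the fraction $i/N$ the *digits* of $t$. They are the digits of the integer $\lfloor i/n\rfloor\in\{0,\ldots,5^m-1\}$. For uniform $t$, they are therefore independent and uniform.

Suppose that $t_1,\ldots,t_k$ agree in their $(j+1)$-st digit. Then the points $5^jt_i$ lie in the same fifth of the circle, hence within $\pi/5<\pi/4$ of its midpoint $c$. By Theorem 2.3, $\{t_1,\ldots,t_k\}$ is a simplex face.

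Agreement occurs with probability $5^{1-k}$ in each of the $m$ positions, independently. So it occurs nowhere with probability $\varepsilon$. $\square$

### (4.2) Proof of Corollary 1.4

Exactly $\varepsilon N^k$ ordered $k$-tuples agree in no digit, and so at most $\varepsilon N^k/k!$ of the $k$-subsets of $A$ agree in no digit. Every other $k$-subset spans a $(k-1)$-dimensional face. $\square$

### (4.3) Proof of Theorem 1.5

This step follows [BLN13a], where the idea is attributed to Bárány. Every proper face of $P=-P$ is the set where some linear functional attains the maximum value $1$. Adding such functionals shows that proper faces chosen in some of the copies of $P$ together span a face of $Q$. In particular, $Q$ has $rN$ vertices.

The probability that some copy receives more than $k$ of the $r$ random vertices is at most
$$r\binom r{k+1}r^{-k-1}\le \frac{r}{(k+1)!}.$$
Condition on any assignment of the draws to copies in which this does not happen. The draws in a given occupied copy agree in no digit with probability at most $\varepsilon$. Hence, with conditional probability at least $1-r\varepsilon$, they span a proper face in every occupied copy, and then all the draws span a face of $Q$. $\square$

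To obtain the asymptotic form in [BLN13a], fix $\alpha>0$ and take
$$\beta=\alpha+2,\qquad k=\lceil\beta\ln r/\ln\ln r\rceil,\qquad m=\lceil\beta5^k\ln r\rceil.$$
As $r\to\infty$, we have $\dim Q=r^{1+o(1)}$, $(k+1)!=r^{\beta+o(1)}$ and $\varepsilon\le r^{-5\beta}$. The failure probability is thus $o(r^{-\alpha})$. The faces found above are simplices, so counting as in (4.2) gives $f_{r-1}(Q)\ge(1-r^{-\alpha})\binom{rN}r$ when $r$ is large and $n$ is large in terms of $r$.

## 5. Constructions without the curve

### (5.1) Doubling

We transfer Zakharov's doubling of acute sets [Za17] to polytopes. The link between the two problems is due to Novik [No18], whose perturbation argument gives more vertices. The construction below needs no estimates.

Let $V$ be the vertex set of a centrally symmetric 2-neighborly polytope of dimension $d\ge2$. Choose unit vectors $w_v\in\mathbb R^2$ with $w_{-v}=w_v$ and with $w_u\ne\pm w_v$ for $u\ne\pm v$. Consider the convex hull of the $2|V|$ points $(v,\pm w_v)$. It is centrally symmetric and has dimension $d+2$.

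For $u\ne\pm v$, the face lying over the edge $[u,v]$ is the tetrahedron with vertices $(u,\pm w_u)$ and $(v,\pm w_v)$. So all the points are vertices, and all pairs within such a tetrahedron are edges. The only other non-antipodal pairs are $(v,w),(-v,w)$ with $w=\pm w_v$. These are exactly the vertices maximizing $(x,y)\mapsto\langle w,y\rangle$. Hence the new polytope is 2-neighborly.

Starting from a square, we get $2^{d/2+1}$ vertices in every even dimension $d$. For $d=4m+6$ this is $16\cdot4^m$, more than the $12\cdot3^m$ of Theorem 1.2.

### (5.2) Sign vectors

We combine the squared polynomials used for cyclic polytopes [Ga63] with the common-coordinate idea behind the $k$-independent families in [BLN13c].

Fix $m\geq1$ and $s\ge2k+1$. Assign to the pairs $\pm\sigma$, $\sigma\in\{-1,1\}^m$, pairwise disjoint $s$-element sets $I_\sigma=I_{-\sigma}\subset[0,1]$. Take the convex hull of the $s2^m$ points
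$$\sigma\otimes(1,\tau,\ldots,\tau^{2k}),\qquad \tau\in I_\sigma.$$
It is centrally symmetric, of dimension $d=(2k+1)m$.

Suppose that $k$ of these points, not necessarily distinct, have parameters $(\sigma^i,\tau_i)$ with $\sigma^1_j=\cdots=\sigma^k_j=e$ for some $j$. The expression
$$e\,\sigma_j\Bigl(1-\prod_{i=1}^k(\tau-\tau_i)^2\Bigr)$$
is linear in the coordinates. It is at most $1$, with equality exactly at the given points, so they span a face. In particular, all the points are vertices.

Thus $k$ independent uniform vertices fail to span a face with probability at most
$$(1-2^{1-k})^m=\delta^d,\qquad \delta=(1-2^{1-k})^{1/(2k+1)}.$$
For $k\geq2$, this $\delta$ is smaller than the constant $(1-5^{1-k})^{5/(24k+4)}$ that [BLN13a] derives from Theorem 1.3.

## References

[BLN13a] A. Barvinok, S. J. Lee and I. Novik, *Centrally symmetric polytopes with many faces*, Israel J. Math. **195** (2013); arXiv:1106.0449.

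[BLN13b] A. Barvinok, S. J. Lee and I. Novik, *Neighborliness of the symmetric moment curve*, Mathematika **59** (2013), 223–249.

[BLN13c] A. Barvinok, S. J. Lee and I. Novik, *Explicit constructions of centrally symmetric $k$-neighborly polytopes and large strictly antipodal sets*, Discrete Comput. Geom. **49** (2013); arXiv:1203.6867.

[BN08] A. Barvinok and I. Novik, *A centrally symmetric version of the cyclic polytope*, Discrete Comput. Geom. **39** (2008), 76–99.

[Da75] P. J. Davis, *Interpolation and Approximation*, Dover, New York, 1975.

[Ga63] D. Gale, *Neighborly and cyclic polytopes*, Proc. Sympos. Pure Math. **7** (1963), 225–232.

[LN06] N. Linial and I. Novik, *How neighborly can a centrally symmetric polytope be?*, Discrete Comput. Geom. **36** (2006), 273–281.

[No18] I. Novik, *From acute sets to centrally symmetric 2-neighborly polytopes*, SIAM J. Discrete Math. **32** (2018); arXiv:1712.09489.

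[Sm85] Z. Smilansky, *Convex hulls of generalized moment curves*, Israel J. Math. **52** (1985), 115–128.

[Za17] D. Zakharov, *Acute sets*, arXiv:1705.01171 (2017).
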